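\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mal}{\mathsf{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rej}{rej}

\begin{document}
\title[Local testability of stable classes]{Local testability of function classes stable under a Mal'cev clone}
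\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classes of functions between finite sets that are closed under minors and under composition from the left with a Mal'cev operation. Examples are the linearly definable classes of Boolean functions and all Mal'cev clones on finite sets. Membership in such a class is known to be determined by the minors of one fixed arity. We prove that this holds robustly: up to an exponentially small term, the distance of a function from the class is at most a constant times the probability that a random minor of that arity lies outside the class. Hence every such class can be tested with a number of queries that does not depend on the arity. Conversely, if all clonoids into the finite powers of a finite algebra can be tested in this way, then the algebra has a Mal'cev term.
\end{abstract}

\maketitle

\section{Introduction}

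Let $C_1$ and $C_2$ be clones on finite sets $A$ and $B$. A class $K$ of functions of several arguments from $A$ to $B$ is \emph{$(C_1,C_2)$-stable}, or a \emph{clonoid}, if $KC_1\subseteq K$ and $C_2K\subseteq K$. Couceiro and Lehtonen \cite{CL} listed these classes for $A=B=\{0,1\}$ whenever $C_2$ contains $x+y+z$, that is, whenever $C_2$ contains a Mal'cev operation. Their list comprises the classes definable by linear equations \cite{CF}. The number of stable classes is now known for every pair of Boolean clones \cite{Le}, and there are classifications for certain modules \cite{FKR}. For arbitrary $A$ and $B$ no list is in sight. What is known is a finiteness theorem: if $C_2$ contains a Mal'cev operation, then for some $k$ a function belongs to $K$ if and only if all its $k$-ary minors do \cite{AMM,AM,Sp}.

The list in \cite{CL} has a feature that the finiteness theorem does not explain. Its members are given by a bound on the degree of $f(\mathbf{x})$, a bound on the degree of $f(\mathbf{x})+f(\overline{\mathbf{x}})$, and the values at the constant tuples. Each of these conditions can be checked approximately by reading a bounded number of values of $f$ (see \cite{AKKLR}). We show that this is a general law. For every nonempty stable class $K$ whose target clone contains a Mal'cev operation, there are $k$ and $L$ such that every $n$-ary function $f$ satisfies
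\[
\dist(f,K)\le L\bigl(\Pr[\,\text{a random $k$-ary minor of $f$ is not in $K$}\,]+e^{-n/L}\bigr).
\]
Nothing is assumed about the source clone. In particular, every Mal'cev clone on a finite set is locally testable. We also show that the Mal'cev condition is the exact dividing line, provided that powers of the target are admitted.

Results of this type go back to the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. The general theorems we know of require the domain to be a vector space and the class to be invariant under linear or affine substitutions. Kaufman and Sudan \cite{KS} treat classes that are themselves vector spaces, and \cite{BFHHL,TZ} treat nonlinear ones. Without such invariance, individual classes have been handled, among them polynomials of low degree on grids and sums of juntas \cite{BSS,ASS}. Approximate polymorphisms of Boolean predicates, and of some predicates on larger sets, are studied in \cite{AF}. Chen, Valeriote and Yoshida \cite{CVY} showed that testing solutions of \emph{arbitrary} constraint instances with boundedly many queries requires both a Mal'cev and a majority operation. Our theorem shows that for the instances expressing membership in a clonoid the first is enough.

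The main work concerns targets that are vector spaces. There we prove a stronger statement, which supports an induction: in every degree, a cocycle with small support is the coboundary of a cochain with small support. The link between such statements and testing is due to Kaufman and Lubotzky \cite{KL}; see also Austin \cite{Au} on functional equations over compact abelian groups. Lemma~\ref{lem:smooth} adapts the dimension shifting of Austin and Moore \cite{AuM}. The induction in Section~\ref{sec:linear} follows a pattern familiar from Nagpal's work on FI-modules \cite{Na}, and related operators on modules over surjections were studied by Tosteson \cite{To}.

The sections have the following contents.
\begin{itemize}
\item Section~\ref{sec:prel}: We define stable classes, random minors, and negligible sets.
\item Section~\ref{sec:modules}: We set up modules over the category of surjections.
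\item Section~\ref{sec:poly}: We treat polynomial modules by self-correction.
\item Section~\ref{sec:linear}: We reduce arbitrary modules to polynomial ones and settle the linear case.
\item Section~\ref{sec:main}: We state and prove the main theorem.
\item Section~\ref{sec:test}: We derive the characterization of Mal'cev algebras and a theorem on approximate polymorphisms.
\item Section~\ref{sec:remarks}: We discuss the limits of the results.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

The letters $A,B,X,Y,Z$ denote nonempty finite sets, and $[n]:=\{1,\dots,n\}$. We index the arguments of a function by an arbitrary finite set.

\begin{definition}
For $f\colon A^Z\to B$ and $\sigma\colon Z\to Y$, the \emph{minor} $f_\sigma\colon A^Y\to B$ is given by $f_\sigma(a):=f(a\circ\sigma)$. Thus $(f_\sigma)_\tau=f_{\tau\circ\sigma}$. Let $\bB$ be an algebra on $B$. A \emph{clonoid from $A$ to $\bB$} is a family $K$ of subuniverses $K(Z)$ of $\bB^{A^Z}$ that is closed under minors. Every $(C_1,C_2)$-stable class is a clonoid from $A$ to $(B;C_2)$. A \emph{Mal'cev term} of $\bB$ is a term $\mal$ satisfying $\mal(x,y,y)=\mal(y,y,x)=x$.
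\end{definition}

\begin{definition}
A \emph{distribution} is a probability distribution with rational values on a finite set. For a distribution $\mu$ on $A$, a nonempty clonoid $K$, and $f\colon A^X\to B$, put
\[
\dist_\mu(f,K):=\min_{g\in K(X)}\mu^X\{x\mid f(x)\ne g(x)\},
\qquad
\rej_k(f):=\Pr_\sigma[\,f_\sigma\notin K\,],
\]
where $\sigma\colon X\to[k]$ is chosen uniformly. We call $K$ \emph{testable} if for every $\varepsilon>0$ some randomized algorithm reads a number of values of $f$ that is bounded independently of $X$, and distinguishes with probability at least $2/3$ between $f\in K$ and $\dist_\mu(f,K)\ge\varepsilon$, for $\mu$ uniform.
\end{definition}

To avoid carrying constants, we work with sequences. Until the proof of Theorem~\ref{thm:main} we fix finite sets $X_1,X_2,\dots$ and real numbers $\delta_t\ge e^{-|X_t|/t}$. We suppress the index $t$. A subset of $Z^X$, or a function on $Z^X$, means a sequence of such objects, one for each $X_t$, and all constructions are carried out termwise.

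\begin{definition}
A set $\cE\subseteq Z^X$ is \emph{negligible} if for every distribution $\mu$ on $Z$ we have $\mu^{X_t}(\cE_t)=O(\delta_t)$. The implied constant may depend on $\mu$. A function with values in a vector space is \emph{negligible} if its support is.
\end{definition}

The following facts are immediate.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Finite unions of negligible sets are negligible. So are their preimages under $x\mapsto\pi\circ x$, for any map $\pi\colon Y\to Z$.
\item\label{N2} If $\mu$ has full support, then a $\mu^X$-random map $X\to Z$ is surjective except with probability $O(\delta_t)$.
\item\label{N3} If $Y\subseteq Z$, a subset of $Y^X$ is negligible in $Y^X$ if and only if it is negligible in $Z^X$.
\end{enumerate}

\section{Modules over the category of surjections}\label{sec:modules}

Fix a prime $p$ and let $\FF:=\mathrm{GF}(p)$. Let $\cS$ be the category of nonempty finite sets and surjections. A \emph{module} over a category is a contravariant functor from it to $\FF$-vector spaces, and we write $\sigma^*$ for the action of a morphism $\sigma$. The default category is $\cS$.

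Let $P_Y(Z)$ be the vector space with basis $\Surj(Z,Y)$. Then $\Hom(P_Y,M)=M(Y)$. Hence $P_Y$ is projective, and the morphisms $P_Y\to P_{Y'}$ are the linear combinations of surjections $Y\to Y'$. A module is \emph{finitely generated} if it is a quotient of a finite direct sum of modules $P_Y$.

\begin{theorem}[{Sam, Snowden \cite[Section~8.1]{SS}}]\label{thm:SS}
Every submodule of a finitely generated $\cS$-module is finitely generated.
\end{theorem}

Thus every finitely generated module has a resolution $P_\bullet$ by finite sums of modules $P_Y$.

Let $F(Z)$ be the space of functions $\Surj(X,Z)\to\FF$, with $(\pi^*f)(x):=f(\pi\circ x)$. The module $F$ is injective, because $\Hom(M,F)=\prod_tM(X_t)^*$. By \ref{N1}, the negligible functions form a submodule $N$ of $F$.

\begin{definition}
A finitely generated module $M$ is \emph{acyclic} if $\Ext^i(M,N)=0$ for all $i\ge1$. In other words, every negligible cocycle of positive degree in $\Hom(P_\bullet,F)$ is the coboundary of a negligible cochain.
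\end{definition}

An element $v\in M(Z)$ is \emph{torsion} if $\sigma^*v=0$ for some surjection $\sigma$ onto $Z$. The torsion elements form a submodule, since any two surjections onto $Z$ have a fibre product.

\begin{lemma}\label{lem:torsion}
Every finitely generated torsion module $M$ is acyclic.
\end{lemma}

\begin{proof}
Since $F$ is injective, it suffices to show that $\Ext^i(M,F/N)=0$ for all $i\ge0$. Take a resolution $P_\bullet$ of $M$. Choose $r$ so that each of the generators $v\in M(Y)$ given by $P_0$ is killed by the projection $Y\times[r]\to Y$. Applying the functor $Y\mapsto Y\times[r]$ to $P_\bullet$ gives a complex $P'_\bullet$ of projectives. The projections form a chain map $P'_\bullet\to P_\bullet$ that vanishes on composition with $P_0\to M$. It is therefore null-homotopic, say by $h$.

Let $z\in\Hom(P_i,F)$ have negligible coboundary. Put $w:=zh$, a family of functions of pairs $(x,u)\in Y^X\times[r]^X$, extended by zero to the pairs that are not surjective onto $Y\times[r]$. (For $i=0$ put $w:=0$.) For every surjective pair $(x,u)$,
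\[
z(x)=\bigl(d\,w(\cdot,u)\bigr)(x)+\bigl((dz)h\bigr)(x,u).
\]
Let $\cE_u$ be the set of $x$ at which $z$ and $d\,w(\cdot,u)$ differ. Enumerate as $\mu_1,\mu_2,\dots$ the distributions with full support on the sets $Y$ occurring in $P_i$. By \ref{N2} there are constants $c_j>0$ such that the average of $\mu_j^X(\cE_u)$ over $u$ is at most $c_j\delta_t$. For each $t$, choose $u$ with $\sum_j2^{-j}c_j^{-1}\mu_j^X(\cE_u)\le\delta_t$. Then $\cE_u$ is negligible, so $z$ is a coboundary modulo $N$.
\end{proof}

We also need partitioned sets. Let $\cF_m$ be the category whose objects are the pairs $(Z,\zeta)$, where $\zeta$ is a partition of $Z$ into $m$ nonempty blocks. Its morphisms $(Z,\zeta)\to(Y,\theta)$ are the maps $\sigma$ with $\sigma^{-1}\theta=\zeta$; they induce bijections between the sets of blocks. Let $\cS_m$ be the subcategory of surjective morphisms. We often omit the partitions from the notation.

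Every $\cS$-module restricts to an $\cS_m$-module. Restriction preserves finite generation, since a surjection $(Z,\zeta)\to Y$ factors through a partitioned set with at most $m|Y|$ elements. Restriction has the left adjoint
\[
(\Ind Q)(Z):=\bigoplus_\zeta Q(Z,\zeta).
\]
This functor is exact and faithful, and it takes $P_{(Y,\theta)}$ to $P_Y$. Hence Theorem~\ref{thm:SS} holds for $\cS_m$, and
\begin{equation}\label{eq:adj}
\Ext^i_{\cS}(\Ind Q,N)=\Ext^i_{\cS_m}(Q,N).
\end{equation}

Let $\widehat P_Y$ be the $\cF_m$-module spanned by the $\cF_m$-morphisms into $Y$. Over $\cS_m$, it is the direct sum of the $P_{Y'}$, where $Y'\subseteq Y$ meets every block. So it is finitely generated and projective over $\cS_m$, and Theorem~\ref{thm:SS} holds for $\cF_m$ as well. By \ref{N3}, $\Hom_{\cS_m}(\widehat P_Y,N)$ is the space of negligible functions on the maps $X\to Y$ that meet every block.

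\section{Polynomial modules}\label{sec:poly}

\begin{definition}\label{def:cube}
Let $x,x'\colon Z\to Y$ be $\cF_m$-morphisms that induce the same bijection of blocks, and let $E_1,\dots,E_D$ be disjoint subsets of $Z$. For $T\subseteq[D]$, let $x^T$ agree with $x'$ on $\bigcup_{s\in T}E_s$ and with $x$ elsewhere. We call $(x^T)_{T\subseteq[D]}$ a \emph{$D$-cube at $x$}. A finitely generated $\cF_m$-module $Q$ is \emph{polynomial} if for some $D$ we have $\sum_T(-1)^{|T|}(x^T)^*v=0$ for all $D$-cubes of morphisms $Z\to Y$ and all $v\in Q(Y)$.
\end{definition}

Submodules, quotients, and finite sums of polynomial modules are polynomial. The goal of this section is the following.

\begin{proposition}\label{prop:poly}
If $Q$ is a polynomial $\cF_m$-module, then $\Ind Q$ is acyclic.
\end{proposition}

An \emph{$m$-space} is a tuple $V=(V_1,\dots,V_m)$ of finite $\FF$-vector spaces. Linear maps, subspaces, and direct sums are taken componentwise. We also view $V$ as the partitioned set $V_1\sqcup\dots\sqcup V_m$. For a surjection $y\colon Z\to[m]$, let $V^y$ be the group $\prod_bV_b^{y^{-1}(b)}$. Then
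\[
\widehat P_V(Z,\zeta)=\bigoplus_{\ker y=\zeta}\FF[V^y].
\]
Let $Q_{V,D}$ be the quotient of $\widehat P_V$ by the $D$-th powers of the augmentation ideals of these group algebras.

\begin{lemma}\label{lem:cover}
Each $Q_{V,D}$ is polynomial, and every polynomial module is a quotient of a finite direct sum of such modules.
\end{lemma}

\begin{proof}
The alternating sum over a $D$-cube in $V^y$ has the form $[x]\prod_{s=1}^D(1-[g_s])$. This gives the first claim.

Let $Q$ satisfy Definition~\ref{def:cube} with $D$. A generator in $Q(Y)$ and a choice of surjections from spaces $V_b$ onto the blocks of $Y$ give a map $\widehat P_V\to Q$ whose image contains that generator. The algebra $\FF[V^y]$ is a tensor product of truncated polynomial rings, one for each element of $Z$, each of top degree at most $\ell:=(p-1)\max_b\dim V_b$. A nonzero monomial of degree greater than $D\ell$ involves at least $D$ of these factors. It is thus a linear combination of alternating sums over $D$-cubes. So the map factors through $Q_{V,D\ell+1}$.
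\end{proof}

Fix $V_0$ and $D$. We choose a resolution of $Q_{V_0,D}$ that involves only linear maps. Consider the covariant functors $\Pi_V\colon T\mapsto\FF[\bigoplus_bV_b\otimes T_b]$ on the category of $m$-spaces. They are projective generators, and the morphisms $\Pi_V\to\Pi_{V'}$ are the formal linear combinations of linear maps $V\to V'$. Evaluating at $T=(\FF^{y^{-1}(b)})_b$ and summing over $y$ is exact and turns $\Pi_V$ into $\widehat P_V$. It is injective on subfunctors, because every $m$-space is a retract of such a $T$. So subfunctors of finite sums of the $\Pi_V$ are finitely generated. Therefore the quotient of $\Pi_{V_0}$ by the $D$-th power of the augmentation ideal has a resolution $P_\bullet$ by such sums, with $P_0=\Pi_{V_0}$. It yields a projective resolution of $Q_{V_0,D}$ over $\cS_m$.

For an $m$-space $U$, let $P^U_\bullet$ be obtained by applying $V\mapsto V\oplus U$ to $P_\bullet$, and let $\epsilon\colon P^U_\bullet\to P_\bullet$ be given by the projections. A linear map $\alpha\colon V\oplus U\to V'$ is \emph{balanced} if $\alpha(V)\subseteq\alpha(U)$. A morphism is \emph{balanced} if it is a matrix of linear combinations of balanced maps. Balancedness is preserved by composing from the left with any linear map, by composing from the right with any $\alpha'\oplus\mathrm{id}_U$, and by adding to $U$ a direct summand that is sent to zero.

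\begin{lemma}\label{lem:homotopy}
For every $i\ge0$ there are an $m$-space $U$ and morphisms $h_j\colon P^U_j\to P_{j+1}$ such that $\epsilon-dh_j-h_{j-1}d$ is balanced on $P_j^U$ for $0\le j\le i$, where $h_{-1}:=0$.
\end{lemma}

\begin{proof}
Let $\Theta V:=V\oplus V^D$. For $T\subseteq[D]$, the maps $\varphi_T(x,u_1,\dots,u_D):=x+\sum_{s\in T}u_s$ form a natural transformation from $\Theta$ to the identity. So $\Delta:=\sum_T(-1)^{|T|}\varphi_T$ is a chain map $\Theta P_\bullet\to P_\bullet$. In degree $0$, its image lies in the $D$-th power of the augmentation ideal. Since $\Theta P_\bullet$ consists of projectives, $\Delta=dg+g\,\Theta(d)$ for some homotopy $g$.

Let $a\colon\Pi_{V\oplus U}\to P_j$ be such that $da$ is balanced, or $j=0$. We claim that, after enlarging $U$, we can write $a$ as $dh$ plus a balanced morphism. Write $\Theta(V\oplus U)=V\oplus U'$ with $U':=U\oplus(V\oplus U)^D$. By naturality,
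\[
a\varphi_\emptyset+\sum_{T\ne\emptyset}(-1)^{|T|}a\varphi_T
=a\Delta=\Delta\,\Theta(a)=dg\,\Theta(a)+g\,\Theta(da).
\]
Here $a\varphi_\emptyset$ is $a$ with $U$ enlarged to $U'$. For $T\ne\emptyset$, the map $\varphi_T$ sends $U'$ onto $V\oplus U$, so $a\varphi_T$ is balanced. The functor $\Theta$ takes balanced maps to maps that are balanced with respect to $U'$, so the last term is balanced too. This proves the claim.

Now construct $h_j$ by induction. For $j\ge1$, the morphism $a:=\epsilon-h_{j-1}d$ on $P_j^U$ satisfies $da=(\epsilon-dh_{j-1}-h_{j-2}d)\,d$, which is balanced. For $j=0$ take $a:=\epsilon$. Apply the claim to each summand of $P^U_j$.
\end{proof}

In the next lemma, $X$ is a single finite set with a surjection $y\colon X\to[m]$. Let $W$ be a finite $\FF$-vector space with a \emph{seminorm}, by which we mean a nonnegative subadditive function vanishing at $0$. Let $C^j(W)$ be the space of families of functions $V^y\to W$, one for each summand $\Pi_V$ of $P_j$. These spaces form a complex, with $C^{-1}(W)=0$.

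For $z\in C^j(W)$, let $\norm z_\infty$ be the largest seminorm of a value. Let $\nu$ consist of a summand $\Pi_V$ and distributions $\nu_b$ on the $V_b$. We write $\norm z_\nu$ for the average seminorm of $z$ under the resulting product distribution on $V^y$. Let $\norm z_*$ be the sum of the $\norm z_\nu$ over the finitely many $\nu$ that are uniform on a subspace. The symbol $\lesssim$ hides constants that do not depend on $X$, $y$, $W$, or $z$.

\begin{lemma}\label{lem:smooth}
For every $z\in C^i(W)$ there is $w\in C^{i-1}(W)$ such that
\[
\norm{z-dw}_\infty\lesssim\norm{dz}_\infty+\norm z_*
\qquad\text{and}\qquad
\norm w_\nu\lesssim\norm{dz}_\infty+\sum_{\nu'\in\Gamma(\nu)}\norm z_{\nu'}
\quad\text{for every $\nu$}.
\]
The set $\Gamma(\nu)$ is finite and depends only on $\nu$, $i$, and $P_\bullet$.
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:homotopy}. Let $W_1$ be the space of functions $U^y\to W$ with the average seminorm. The constants form an isometric copy of $W$ in $W_1$. Lemma~\ref{lem:homotopy} gives an identity
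\begin{equation}\label{eq:homotopy}
z=dHz+Hdz+Bz\qquad\text{in }C^i(W_1).
\end{equation}
Here $H$ and $B$ are fixed linear combinations of substitutions of the form $(x,u)\mapsto\alpha(x,u)$, and in $B$ all the maps $\alpha$ are balanced. If $\alpha$ is balanced and $u$ is uniform, then $\alpha(x,u)$ is uniform on $\alpha(U)^y$ for \emph{every} $x$. Hence $\norm{Bz}_\infty\lesssim\norm z_*$. Put $\rho:=\norm{dz}_\infty+\norm z_*$. Then $\norm{Hdz+Bz}_\infty\lesssim\rho$, which proves the lemma for $i=0$.

Let $i\ge1$, and assume the lemma in degree $i-1$ for all coefficient spaces. Put $a:=Hz$. Then $\norm a_*\lesssim\norm z_*$, and each $\norm a_\nu$ is bounded by a constant times a finite sum of terms $\norm z_{\nu'}$. Give $W_2:=W_1/W$ the quotient seminorm, and let $\bar a$ be the image of $a$ in $C^{i-1}(W_2)$. By \eqref{eq:homotopy}, $\norm{d\bar a}_\infty\lesssim\rho$.

The induction hypothesis gives $\bar e\in C^{i-2}(W_2)$ with $\norm{\bar a-d\bar e}_\infty\lesssim\rho$. It also bounds every $\norm{\bar e}_\nu$ by a constant times $\rho$ plus finitely many $\norm z_{\nu'}$. Lift $\bar e$ pointwise to $e\in C^{i-2}(W_1)$ without changing seminorms. Then
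\[
a-de=w+r,\qquad\text{with }w\in C^{i-1}(W)\text{ and }\norm r_\infty\lesssim\rho.
\]
By \eqref{eq:homotopy}, $z-dw=Hdz+Bz+dr$, which gives the first estimate. The second follows from $\norm w_\nu\le\norm a_\nu+\norm{de}_\nu+\norm r_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
All $\Ext$ groups in this proof are over $\cS_m$. Call a set of partitions of $X$ into $m$ blocks negligible if the set of maps $X\to[m]$ with these kernels is negligible. Let $N_0(Z,\zeta)$ consist of those $f\in F(Z)$ for which $\{x^{-1}\zeta\mid f(x)\ne0\}$ is negligible. This is an $\cS_m$-submodule of $N$.

Over $\cS_m$, the module $F$ is a product of injective modules, one for each $t$ and each partition of $X_t$ into $m$ blocks. A cocycle with values in $N_0$ lies in the product over a negligible set of partitions. In positive degree it is a coboundary there. Thus $\Ext^i(Q,N_0)=0$ for $i\ge1$. By \eqref{eq:adj}, it suffices to prove
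\begin{equation}\label{eq:vanish}
\Ext^i(Q,N/N_0)=0\qquad\text{for all }i\ge0.
\end{equation}

First let $Q=Q_{V_0,D}$, with the resolution chosen above. Let $z$ be a negligible cochain of degree $i$ such that $dz$ has values in $N_0$. For each surjection $y\colon X\to[m]$, the restriction $z_y$ of $z$ to the sets $V^y$ lies in $C^i(\FF)$. Give every nonzero element of $\FF$ seminorm $1$. Let $c$ be the constant in the first estimate of Lemma~\ref{lem:smooth}, and call $y$ \emph{bad} if $dz_y\ne0$ or $\norm{z_y}_*\ge1/c$.

For a distribution $\lambda$ on $[m]$, the average of $\norm{z_y}_\nu$ under $\lambda^X$ is the measure of the support of $z$ for the distribution $\sum_b\lambda(b)\nu_b$ on $V$. So it is $O(\delta_t)$. By Markov's inequality, the bad $y$ form a negligible set. If $y$ is not bad, Lemma~\ref{lem:smooth} gives $w_y$ with $\norm{z_y-dw_y}_\infty<1$, that is, $z_y=dw_y$. For bad $y$ put $w_y:=0$. Averaging the second estimate over $y$ shows that $w$ is negligible. Moreover, $z-dw$ has values in $N_0$. This proves \eqref{eq:vanish} for $Q_{V_0,D}$.

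For general $Q$, Lemma~\ref{lem:cover} gives an exact sequence $0\to Q_1\to Q_0\to Q\to0$ in which $Q_0$ satisfies \eqref{eq:vanish} and $Q_1$ is polynomial. Hence $\Hom(Q,N/N_0)=0$ and $\Ext^{i+1}(Q,N/N_0)\cong\Ext^i(Q_1,N/N_0)$. Induction on $i$ finishes the proof.
\end{proof}

\section{Linear classes over fields of prime order}\label{sec:linear}

\begin{theorem}\label{thm:acyclic}
Every finitely generated $\cS$-module is acyclic.
\end{theorem}

The proof is an induction on a notion of dimension, which we now define. Let $\Omega$ be the Cantor set. In this section, a partition of $\Omega$ consists of finitely many nonempty clopen blocks, and $\pi\ge y$ means that $\pi$ refines $y$. Put $M^\infty:=\varinjlim_\pi M(\pi)$, an exact functor of $M$. A continuous surjection $z\colon\Omega\to Z$ gives a map $z^*\colon M(Z)\to M^\infty$, whose kernel is the set of torsion elements. Homeomorphisms $g$ of $\Omega$ act on $M^\infty$ by $g^*z^*v=(z\circ g)^*v$.

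Let $M_\pi$ be the image of $M(\pi)$ in $M^\infty$. For a partition $y$, put
\[
M^y:=\sum_{\pi\not\ge y}M_\pi,\qquad\Phi_yM:=M^\infty/M^y.
\]
The \emph{dimension} of $M$ is the largest number of blocks of a partition $y$ with $\Phi_yM\ne0$. If there is no such $y$, the dimension is $0$, and then $M$ is torsion. A quotient of $P_Y$ has dimension at most $|Y|$, so finitely generated modules have finite dimension.

Let $v\in M(Z)$, and let $e=((i_1,j_1),\dots,(i_D,j_D))$ be a list of pairs from $Z$. Define
\[
\partial_ev:=\sum_{T\subseteq[D]}(-1)^{|T|}\sigma_T^*v\in M(Z\sqcup[D]),
\]
where $\sigma_T$ is the identity on $Z$ and sends $s$ to $j_s$ if $s\in T$, and to $i_s$ otherwise. This expression is multilinear in the formal differences $i_s-j_s$. If it vanishes, it still does after the list is permuted or extended. A pair is \emph{split} by a partition if its entries lie in different blocks.

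\begin{lemma}\label{lem:criterion}
Let $Z\ge y$ and $v\in M(Z)$. The image of $v$ in $M^\infty$ lies in $M^y$ if and only if $\partial_ev$ is torsion for some list $e$ of pairs split by $y$. Consequently, the functor $\Phi_y$ is exact.
\end{lemma}

\begin{proof}
Suppose that $\partial_ev$ is torsion. Realize $Z\sqcup[D]$ as a refinement of $Z$ by splitting a small piece $s$ off the block $i_s$. Then $\sigma_\emptyset^*v$ and $v$ have the same image in $M^\infty$. For $s\in T$, the map $\sigma_T$ merges the piece $s$ with what remains of $j_s$. So for $T\ne\emptyset$, the element $\sigma_T^*v$ comes from a partition that does not refine $y$. Hence $v$ maps into $M^y$.

Conversely, suppose that $v$ maps into $M^y$. Then there is a refinement $\rho\colon Z'\to Z$ such that $\rho^*v$ is a sum of elements pulled back from coarsenings $\pi\not\ge y$ of $Z'$. Each such $\pi$ merges a pair from $Z'$ that is split by $y$. Let $e'$ list these pairs. Then $\partial_{e'}$ kills each summand. But $\partial_{e'}\rho^*v$ is the pullback of $\partial_{\rho(e')}v$ along $\rho\sqcup\mathrm{id}$, so $\partial_{\rho(e')}v$ is torsion.

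The criterion shows that $M'^\infty\cap M^y=M'^y$ for every submodule $M'$ of $M$. Surjective morphisms clearly map $M^y$ onto the corresponding subspace. Exactness follows.
\end{proof}

Let $M$ be finitely generated of dimension $m\ge1$. For $(Z,\zeta)$ in $\cS_m$, let $Q(Z,\zeta)$ be the quotient of $M(Z)$ by the set of those $v$ for which $\partial_ev$ is torsion for some list $e$ of pairs split by $\zeta$. By Lemma~\ref{lem:criterion}, any continuous surjection $z\colon\Omega\to Z$ with $z^{-1}\zeta=y$ identifies $Q(Z,\zeta)$ with the image of $M(Z)$ in $\Phi_yM$. Thus $Q$ is an $\cS_m$-module, and it is finitely generated because it is a quotient of the restriction of $M$.

The quotient maps define a morphism $\psi\colon M\to\Ind Q$. Indeed, let $\sigma\colon Z'\to Z$ be surjective, and let $\zeta'$ be a partition of $Z'$ that is not pulled back from $Z$. Then $\sigma$ merges a pair split by $\zeta'$, so $\sigma^*v$ vanishes in $Q(Z',\zeta')$ for all $v\in M(Z)$.

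\begin{lemma}\label{lem:lower}
The kernel and the cokernel of $\psi$ have dimension less than $m$.
\end{lemma}

\begin{proof}
Put $I:=\Ind Q$, and let $y'$ have at least $m$ blocks. With $y$ ranging over the partitions with $m$ blocks, we have $I^\infty=\bigoplus_y\Phi_yM$. The component of $I^{y'}$ at $y$ is the sum of the images of those $M_\pi$ with $\pi\ge y$ and $\pi\not\ge y'$.

For $y=y'$ this sum is zero. For $y\ne y'$, the coarsest common refinement of $y$ and $y'$ has more than $m$ blocks. So $M^\infty$ is spanned by the $M_\pi$ with $\pi\not\ge y$ or $\pi\not\ge y'$, and the component is all of $\Phi_yM$. Thus $\Phi_{y'}\psi$ is an isomorphism. The lemma follows from the exactness of $\Phi_{y'}$.
\end{proof}

If every pair of $e$ lies within a block, then $\partial_e$ acts on $Q$, with each new element joining the block of its pair.

\begin{lemma}\label{lem:degree}
For every $v\in Q(Y,\theta)$ there is $D$ such that $\partial_ev=0$ for all lists $e$ of at least $D$ pairs, each lying within a block.
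\end{lemma}

\begin{proof}
Represent $v$ by an element of $M(Y)$. Cut one block of $\theta$ into two nonempty parts. Since $M$ has dimension $m$, Lemma~\ref{lem:criterion} shows that $\partial_{e_2}\partial_{e_1}v$ is torsion for some list $e_1$ of pairs across the cut and some list $e_2$ of pairs split by $\theta$. By the definition of $Q$, this means that $\partial_{e_1}v=0$ in $Q$. There are finitely many cuts. So there is $r$ such that, for each cut, $v$ is killed by every list containing $r$ copies of each pair across that cut.

A sufficiently long list has arbitrarily many pairs in one block $Y'$. We may assume $|Y'|\ge2$, since otherwise $\partial_e=0$. Form disjoint groups of $r|Y'|$ of these pairs, one group for each spanning tree of the complete graph on $Y'$. In each group, write every difference $i_s-j_s$ as a signed sum of edges of the corresponding tree, and expand multilinearly.

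In each resulting list, the edges occurring at least $r$ times meet every spanning tree. The other edges therefore form a disconnected graph. So all edges across some cut occur at least $r$ times, and the list kills $v$.
\end{proof}

\begin{lemma}\label{lem:extend}
The $\cS_m$-module $Q$ embeds in a polynomial $\cF_m$-module $Q^\sharp$ in such a way that $Q^\sharp/Q$ is torsion.
\end{lemma}

\begin{proof}
Fix a partition $y$ of $\Omega$ with $m$ blocks. For $(Y,\theta)$ in $\cF_m$, let $\Map(Y)$ be the set of continuous maps $x\colon\Omega\to Y$ with $x^{-1}\theta=y$. Define cubes in $\Map(Y)$ as in Definition~\ref{def:cube}, with clopen sets $E_s$. A cube is \emph{anchored} if $x$ maps the complement of $\bigcup_sE_s$ onto $Y$. It is \emph{padding} if $x'$ maps every $E_s$ onto $Y$. A function on $\Map(Y)$ has \emph{degree less than $D$} if its alternating sum over every $D$-cube is zero. Padding cubes show that such a function is determined by its values at surjective maps.

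Let $v_j\in Q(Y_j)$ be finitely many generators of $Q$, and let $D\ge1$ satisfy Lemma~\ref{lem:degree} for all of them. For surjective $x\in\Map(Y_j)$, put $\varphi_j(x):=x^*v_j\in\Phi_yM$. The alternating sum of $\varphi_j$ over an anchored $D$-cube vanishes. Indeed, by subdividing the sets $E_s$ and telescoping, we may assume that each $E_s$ is nonempty and that $x$ and $x'$ are constant on it. The sum is then a pullback of some $\partial_ev_j$.

We extend $\varphi_j$ to a function of degree less than $D$. Choose disjoint clopen sets $U_1,\dots,U_D$ such that each of them, and also the complement $U_0$ of their union, meets every block of $y$. For each bijection of blocks, fix a map $x'$ inducing it that sends each of $U_1,\dots,U_D$ onto $Y_j$. Using the resulting padding cubes, define
\[
\hat\varphi_j(x):=-\sum_{T\ne\emptyset}(-1)^{|T|}\varphi_j(x^T).
\]
For $T\ne\emptyset$, the map $x\mapsto x^T$ takes cubes to anchored cubes. So $\hat\varphi_j$ has degree less than $D$. If $x$ maps $U_0$ onto $Y_j$, then the cube in the definition is anchored, so $\hat\varphi_j(x)=\varphi_j(x)$. At an arbitrary surjective $x$, choose a cube that is both padding and anchored, with small sets $E_s\subseteq U_0$. The two functions agree at all its other vertices, hence at $x$.

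Put $\widehat P:=\bigoplus_j\widehat P_{Y_j}$. For $z\in\Map(Z)$, let $\chi_z\colon\widehat P(Z)\to\Phi_yM$ be the linear map that sends a basis element $x\colon Z\to Y_j$ to $\hat\varphi_j(x\circ z)$. Any two surjective members of $\Map(Z)$ differ by a homeomorphism that permutes the blocks of $y$. By uniqueness of the extension, $\hat\varphi_j$ commutes with such homeomorphisms. Moreover, $z\mapsto\chi_z(w)$ has degree less than $D$. Hence, if $\chi_z(w)=0$ for one surjective $z$, then $\chi_z(w)=0$ for all $z$.

These elements $w$ therefore form an $\cF_m$-submodule of $\widehat P$. Let $Q^\sharp$ be the quotient, which is polynomial. For surjective $z$, the map $\chi_z$ identifies $Q^\sharp(Z)$ with a subspace of $\Phi_yM$ containing $Q(Z)$, compatibly with refinement. Every element of $\Phi_yM$ comes from $Q$ at some refinement, so $Q^\sharp/Q$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
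We use induction on the dimension $m$ of $M$. The case $m=0$ is Lemma~\ref{lem:torsion}. For $m\ge1$, Lemmata~\ref{lem:lower} and \ref{lem:extend} give a morphism $M\to\Ind Q^\sharp$ whose kernel and cokernel are finitely generated of dimension less than $m$. They are thus acyclic, and so is $\Ind Q^\sharp$ by Proposition~\ref{prop:poly}. The long exact sequences for $\Ext$ show first that the image is acyclic, and then that $M$ is.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $S$ be a finite set and $W$ a finite $\FF$-vector space. For each $Z$, let $G(Z)$ be a space of functions $\Surj(Z,S)\to W$, and assume that $G$ is closed under minors along surjections. Let $\varphi\colon\Surj(X,S)\to W$ be such that
\[
\{\sigma\in\Surj(X,Z)\mid\varphi_\sigma\notin G(Z)\}
\]
is negligible for every $Z$. Then $\varphi$ agrees with a member of $G(X)$ outside a negligible set.
\end{corollary}

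\begin{proof}
Write $W=\FF^r$. The annihilators of the spaces $G(Z)$ form a submodule of $P_0:=P_S^r$. Let $M$ be the quotient, and extend $P_0$ to a resolution. Then $\varphi\in\Hom(P_0,F)$, and the cocycles of degree $0$ are the members of $G(X)$. Each value $d\varphi(\sigma)$ is the result of applying an element of the annihilator to $\varphi_\sigma$. So $d\varphi$ is negligible. By Theorem~\ref{thm:acyclic}, $d\varphi=dw$ for a negligible $w$, and then $\varphi-w\in G(X)$.
\end{proof}

\section{Stable classes with a Mal'cev target}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a nonempty clonoid from a finite set $A$ to a finite algebra $\bB$ with a Mal'cev term, and let $\mu$ be a distribution on $A$. There are positive integers $k$ and $L$ such that, for all $n$ and all $f\colon A^n\to B$,
\[
\dist_\mu(f,K)\le L\bigl(\rej_k(f)+e^{-n/L}\bigr).
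\]
\end{theorem}

We use the following standard facts about algebras with a Mal'cev term $\mal$ (see \cite{FM}). Congruences permute, and congruence lattices are modular. The commutator distributes over joins, lies below the meet, and is compatible with quotients. If $\alpha$ is an abelian congruence, then each $\alpha$-block, with any chosen zero, is an abelian group in which $\mal(a,b,c)=a-b+c$. Every polynomial operation is affine on each product of $\alpha$-blocks.

If, in addition, $\alpha$ is a minimal congruence of a finite algebra, then all these groups are vector spaces over one field $\mathrm{GF}(p)$. This is because, for every prime $p$, the pairs $(a,b)\in\alpha$ with $p(b-a)=0$ form a congruence.

Say that $f\colon A^X\to B$ is \emph{almost in $K$} if $\{\sigma\in Z^X\mid f_\sigma\notin K\}$ is negligible for every $Z$. By \ref{N1}, this property survives any change of $f$ on a negligible set.

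For nonempty $S\subseteq A$, an \emph{$S$-point} is a tuple whose set of entries is exactly $S$. The values of the members of $K(Z)$ at an $S$-point form a subalgebra $\bB_S$ of $\bB$. Since $K$ is closed under minors, $\bB_S$ depends only on $S$, and $B_{S'}\subseteq B_S$ for $S'\subseteq S$.

List the nonempty subsets of $A$ in order of nondecreasing size. Fix one of them, $S$, and congruences $\gamma\prec\beta$ of $\bB_S$, where $\prec$ denotes covering. For functions $f,g\colon A^Z\to B$, write $f\sim g$ if they agree at all $S'$-points with $S'$ earlier than $S$, and their values at each $S$-point are related by $\beta$. Then $\sim$ is a congruence of each algebra $K(Z)$. If $g\in K$ and $f\sim g$, then $f_\sigma\sim g_\sigma$ for every $\sigma$.

\begin{proposition}\label{prop:step}
Let $f$ be almost in $K$, and let $f\sim g$ with $g\in K(X)$. There is $g'\in K(X)$ such that $g'\sim g$ and $g'(x)\mathrel\gamma f(x)$ for all $S$-points $x$ outside a negligible set.
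\end{proposition}

\begin{proof}
\emph{Case 1: $\beta/\gamma$ is abelian.} For $b\in B_S$, let $W_b$ be the group on the $\beta/\gamma$-block of $b/\gamma$, with zero $b/\gamma$. These groups vary with $g(x)$. We first move the problem into groups that do not depend on $x$.

Let $Y$ be a set of $|A|$ auxiliary arguments, and put $W:=\prod_{q,a}W_{q(a)}$, where $q\in K(Y)$ and $a\in S^Y$. Regard each $q$ as a member of $K(Z\sqcup Y)$. Let $G(Z)$ consist of the functions
\[
\Surj(Z,S)\to W,\qquad z\mapsto\bigl(h_q(z,a)/\gamma\bigr)_{q,a},
\]
where $h_q\in K(Z\sqcup Y)$ and $h_q\sim q$ for each $q$. The sum of two such functions is given by the functions $\mal(h_q,q,h'_q)$. So $G(Z)$ is a vector space, and $G$ is closed under minors along surjections. Put
\[
\varphi(x):=\bigl(\mal(f(x),g(x),q(a))/\gamma\bigr)_{q,a}.
\]
If $\sigma$ is surjective and $f_\sigma\in K$, then the functions $\mal(f_\sigma,g_\sigma,q)$ show that $\varphi_\sigma\in G$. By Corollary~\ref{cor:linear}, there are $h_q\in K(X\sqcup Y)$ with $h_q\sim q$, and a negligible set $\cE$, such that
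\begin{equation}\label{eq:hq}
h_q(x,a)\mathrel\gamma\mal(f(x),g(x),q(a))
\end{equation}
for all $q$, all $a\in S^Y$, and all $S$-points $x\notin\cE$.

Next we remove the auxiliary arguments. Number the pairs $(q,\tau)$, where $q\in K(Y)$ and $\tau\colon Y\to X$, as $j=1,\dots,\ell$. For the $j$-th pair put
\[
q_j:=q_\tau,\qquad g_j:=\mal\bigl((h_q)_{\mathrm{id}\sqcup\tau},\,q_j,\,g\bigr).
\]
Then $g_j\in K(X)$ and $g_j\sim g$. Let $H$ be the image of the $\sim$-class of $g$ in $\prod_xW_{g(x)}$, where $x$ ranges over the $S$-points. It is a subgroup. The formula
\[
u_j(h):=\mal(\mal(h,g,q_j),q_j,g)
\]
defines an endomorphism of the product that acts on each factor separately and preserves $H$. By \eqref{eq:hq}, the images of $g_j$ and $u_j(f)$ agree at every $x\notin\cE$.

For every $S$-point $x$ there is $j$ with $q_j(x)=g(x)$: choose $\tau$ so that $x\circ\tau$ is an $S$-point, and then choose $q$. For this $j$, the map $u_j$ is the identity on the factor at $x$. Hence $(1-u_1)\cdots(1-u_\ell)=0$. The element
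\[
\sum_{j=1}^{\ell}(1-u_1)\cdots(1-u_{j-1})\,g_j
\]
belongs to $H$. At each $x\notin\cE$ it telescopes to $\bigl(1-(1-u_1)\cdots(1-u_\ell)\bigr)f(x)=f(x)$. Let $g'$ be a representative of this element.

\emph{Case 2: $\beta/\gamma$ is not abelian.} Write $\eta$ for the congruence $\sim$ of $K(Z)$. For an $S$-point $z$, let $\gamma_z\prec\beta_z$ be the preimages of $\gamma$ and $\beta$ under evaluation at $z$, and put $\eta_z:=\eta\wedge\gamma_z$. Call $z$ \emph{frozen} if $\eta_z=\eta$.

If $z$ is not frozen, then $\eta\circ\gamma_z=\beta_z$, so $\eta_z\prec\eta$. Also $[\eta,\eta]\not\le\eta_z$, since otherwise $[\beta_z,\beta_z]\le\gamma_z$. Evaluation at $z$ maps the $\eta_z$-classes within any $\eta$-class bijectively onto the $\gamma$-classes within the corresponding $\beta$-class.

Take $Z=X$, and let $\eta_1,\dots,\eta_r$ be the distinct congruences $\eta_x$ other than $\eta$. If $\alpha\vee\eta_j=\alpha'\vee\eta_j=\eta$, then $[\eta,\eta]\le(\alpha\wedge\alpha')\vee\eta_j$, whence $(\alpha\wedge\alpha')\vee\eta_j=\eta$. It follows that $\eta_j\vee\bigwedge_{i<j}\eta_i=\eta$ for all $j\ge2$. Since congruences permute, any choice of one $\eta_j$-class within $g/\eta$ for each $j$ has a common element.

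Let $W:=\mathrm{GF}(2)^{B}$. Let $G(Z)$ be the space of functions $\Surj(Z,S)\to W$ that vanish at frozen points and take equal values at $z$ and $z'$ whenever $\eta_z=\eta_{z'}$. For a surjection $\sigma$, the homomorphism $h\mapsto h_\sigma$ maps $\eta$ onto $\eta$, because the minor along a section of $\sigma$ is a right inverse that preserves $\sim$. So $z$ is frozen if and only if $z\circ\sigma$ is, and $\eta_z=\eta_{z'}$ if and only if $\eta_{z\circ\sigma}=\eta_{z'\circ\sigma}$. Thus $G$ is closed under minors along surjections.

For each $j$, label the $\eta_j$-classes within $g/\eta$ by distinct elements of $W$. If $\eta_x=\eta_j$, let $\varphi(x)$ be the label of the class corresponding to $f(x)/\gamma$. If $x$ is frozen, let $\varphi(x)$ be zero if $f(x)\mathrel\gamma g(x)$, and nonzero otherwise.

Suppose that $\sigma$ is surjective, with a section $\tau$, and that $f_\sigma\in K$. Then $h:=\mal((f_\sigma)_\tau,(g_\sigma)_\tau,g)$ lies in $g/\eta$ and satisfies $h_\sigma=f_\sigma$. Hence $\varphi_\sigma\in G$. By Corollary~\ref{cor:linear}, $\varphi$ agrees with some $\varphi'\in G(X)$ outside a negligible set. Choose $g'\in g/\eta$ so that, for each $j$, its $\eta_j$-class is labelled by the value of $\varphi'$ at the points with $\eta_x=\eta_j$, whenever this value is a label. Then $g'(x)\mathrel\gamma f(x)$ at every $x$ with $\varphi(x)=\varphi'(x)$.
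\end{proof}

\begin{proposition}\label{prop:almost}
If $f$ is almost in $K$, then $f$ agrees with a member of $K(X)$ outside a negligible set.
\end{proposition}

\begin{proof}
Start with any $g\in K(X)$, and treat the sets $S$ in the chosen order. Suppose that $f=g$ at all points belonging to earlier sets. View an $S$-point $x$ as a surjection $X\to S$. If $f_x\in K$, then $f(x)\in B_S$, since $f(x)$ is the value of $f_x$ at the inclusion $S\to A$. So, after changing $f$ on a negligible set, we have $f\sim g$ for the full congruence $\beta$ of $\bB_S$.

Now descend along a maximal chain of congruences of $\bB_S$. At each step, apply Proposition~\ref{prop:step}, replace $g$ by $g'$, and redefine $f$ to equal $g'$ on the exceptional set. At the bottom of the chain, $f=g$ also at the $S$-points. The total number of steps is finite and independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
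Suppose that the theorem fails. For each $t$, choose $f_t\colon A^{X_t}\to B$ with
\[
\dist_\mu(f_t,K)>t\,\delta_t,\qquad\text{where }\delta_t:=\rej_{t!}(f_t)+e^{-|X_t|/t}.
\]
Use these $X_t$ and $\delta_t$ to define negligible sets. Let $\nu$ be a distribution on a set $Z$. For large $t$, it is the image of the uniform distribution under a map $[t!]\to Z$. Since $K$ is closed under minors, $\nu^{X_t}\{\sigma\mid(f_t)_\sigma\notin K\}\le\delta_t$ for such $t$. So $f$ is almost in $K$. Proposition~\ref{prop:almost} gives $\dist_\mu(f_t,K)=O(\delta_t)$, a contradiction.
\end{proof}

\section{Testable classes}\label{sec:test}

\begin{theorem}\label{thm:dichotomy}
For a finite algebra $\bB$, the following are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\bB$ has a Mal'cev term.
\item Every nonempty clonoid from a finite set to a finite power of $\bB$ has a nonadaptive test with one-sided error and a number of queries polynomial in $1/\varepsilon$. The test makes $O(1/\varepsilon)$ queries when the arity exceeds a constant multiple of $\log(2/\varepsilon)$.
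\item Every nonempty clonoid from $\{0,1\}$ to a finite power of $\bB$ is testable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Take $k$ and $L$ from Theorem~\ref{thm:main}. If $Le^{-n/L}\le\varepsilon/2$, then every $f$ at distance at least $\varepsilon$ has $\rej_k(f)\ge\varepsilon/(2L)$. In this case, check $O(1/\varepsilon)$ random $k$-ary minors, reading $|A|^k$ values for each. Otherwise $|A|^n\le(2L/\varepsilon)^{L\ln|A|}$, and we read all values.

(ii)$\Rightarrow$(iii): This is clear.

(iii)$\Rightarrow$(i): Assume that $\bB$ has no Mal'cev term. Let $x,y\in B^{B^2}$ be the two projections. Then the subuniverse $R$ of $(\bB^{B^2})^2$ generated by $(x,x)$, $(x,y)$, $(y,y)$ does not contain $(y,x)$. Let $K$ be the clonoid of all $f\colon\{0,1\}^n\to B^{B^2}$ such that $(f(a),f(b))\in R$ whenever $a\le b$.

For a Boolean function $g$, let $\tilde g$ be obtained by writing $x$ for the value $0$ and $y$ for the value $1$. If $g$ is monotone, then $\tilde g\in K$. If $\tilde g$ agrees on some set with a member of $K$, then $g$ is monotone on that set, and so agrees on it with a monotone function. A test for $K$ therefore yields a test for monotonicity with the same number of queries. By a theorem of Belovs and Blais \cite{BB}, for some fixed $\varepsilon>0$, every test for monotonicity needs $n^{\Omega(1)}$ queries, even if it is adaptive and has two-sided error.
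\end{proof}

Among Boolean clones, condition (i) singles out exactly the target clones considered in \cite{CL}. On larger sets, Theorem~\ref{thm:dichotomy} has the following special cases.

\begin{corollary}
The following classes are testable.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every clone on a finite set that contains a Mal'cev operation. In particular, the term functions and the polynomial functions of any finite group, ring, or quasigroup.
\item Every nonempty minor-closed class of functions from a finite set to a finite group that is closed under pointwise products.
\item Every nonempty class of functions from a finite set $A$ to a finite abelian group that is defined by linear equations $\sum_jc_jf(g_j(\mathbf v_1,\dots,\mathbf v_r))=c$, where the $c_j$ are integers and the $g_j$ are arbitrary operations on $A$, applied componentwise.
\end{enumerate}
\end{corollary}

A defining relation can itself serve as the test. For $P\subseteq A^r$ and $R\subseteq B^r$, let $\Pol(P,R)$ be the class of functions that, applied componentwise to tuples from $P$, always yield a tuple in $R$.

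\begin{corollary}\label{cor:pol}
Let $P$ be nonempty, let $R$ be preserved by a Mal'cev operation on $B$, and assume that $\Pol(P,R)$ is nonempty. For every distribution $\mu$ on $A$ there are $k$ and $L$ with the following property. Choose $\mathbf a_1,\dots,\mathbf a_k\in P$ and $\sigma\colon[n]\to[k]$ uniformly and independently. Then every $f\colon A^n\to B$ satisfies
\[
\dist_\mu(f,\Pol(P,R))\le L\bigl(\Pr[\,f(\mathbf a_{\sigma(1)},\dots,\mathbf a_{\sigma(n)})\notin R\,]+e^{-n/L}\bigr).
\]
\end{corollary}

\begin{proof}
The class $\Pol(P,R)$ is a clonoid with a Mal'cev target. If $f_\sigma\notin\Pol(P,R)$, then at least one choice of $\mathbf a_1,\dots,\mathbf a_k$ witnesses this. So the displayed probability is at least $|P|^{-k}\rej_k(f)$. Apply Theorem~\ref{thm:main} and increase $L$.
\end{proof}

\section{Final remarks and perspectives}\label{sec:remarks}

The test in Corollary~\ref{cor:pol} uses a mixture of product distributions. It cannot in general be replaced by the uniform distribution on $P^n$. Let $P=\{(0,0,0),(1,0,1),(0,1,1)\}$, and let $R$ be the graph of addition modulo $2$. Then $\Pol(P,R)$ consists of the linear forms. Let $f$ take the value $1$ exactly when fewer than half of its arguments are $1$. It passes the uniform test with probability tending to $1$. Yet for $\mu(1)=1/3$, its distance from the linear forms is at least $1/2-o(1)$.

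Our proof gives no bounds on $k$ and $L$, since it relies on Theorem~\ref{thm:SS} and on a diagonal argument. It would be interesting to bound them in terms of a defining relation pair. We also do not know whether the term $e^{-n/L}$ can be dropped from Theorem~\ref{thm:main}.

The converse in Theorem~\ref{thm:dichotomy} uses a power of the target and concerns all clonoids at once. An individual clone without a Mal'cev operation may well be testable, as the clone of projections shows. This leaves a natural question: \emph{Which clones on a finite set are testable?}

\end{document}
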